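\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Entanglement Criterion for Dynamical Quantum Phase Transitions at Arbitrary Band Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive an entanglement criterion for dynamical quantum phase transitions (DQPTs) in translationally invariant insulators and superconductors with any number of bands and any filling. For two bands, a DQPT is known to coincide with the value $p=1/2$ in the entanglement spectrum of the post-quench bands. In general the deciding quantity is a signed gap $\Delta_{\kk}$, which is positive when some group of post-quench bands, equal in number to the filled bands, has its whole entanglement spectrum $\{p_a\}$ above $1/2$. Where $\Delta_{\kk}>0$, the Loschmidt amplitude obeys the sharp bound $|\mathcal G_{\kk}(t)|\ge\prod_a(2p_a-1)$ at all times. Where $\Delta_{\kk}<0$, we prove under an explicit nonresonance condition that it has exact zeros at a dense set of momenta. In one dimension the rate function is then nonanalytic, and the number of zeros grows at least quadratically in time. We also obtain a topological condition for DQPTs at arbitrary filling, and show that the optimal lower bound on the critical entropy is $\ln3-\frac23\ln2$ rather than $\ln 2$.
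\end{abstract}

\maketitle

\section{Introduction}

Entanglement is a standard tool for locating and classifying equilibrium phase transitions \cite{Amico}. For free fermions it is especially accessible, because the reduced state of any set of modes is fixed by the eigenvalues of a correlation matrix \cite{Peschel}. It is natural to ask whether these eigenvalues also control criticality far from equilibrium.

A dynamical quantum phase transition (DQPT) takes place when Fisher zeros of the Loschmidt amplitude reach the real time axis after a quench \cite{Heyl13,Heyl18}. Two-band models are well understood. A momentum is critical exactly when $\hat{\mathbf d}^i_{\kk}\cdot\hat{\mathbf d}^f_{\kk}=0$, and a change of topology can enforce this condition \cite{Vajna}. Cao, Li, Jiang, Chen, and Wang showed that it is equivalent to a degenerate entanglement spectrum, $p_{\kk}=1/2$, and to an entropy $\ln2$ between the two post-quench bands \cite{Cao26,Cao26b}. Haque related the same scalar product to the ordering of ground-state overlaps \cite{Haque}.

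Less is known beyond two bands. For one filled band, Huang and Balatsky found that a zero requires the weights of the post-quench eigenstates to close a polygon, so that none exceeds $1/2$. They combined this with the ergodicity of the dynamical phases to connect DQPTs with topology \cite{Huang}. Mendl and Budich pointed out that ergodicity gives only approximate zeros, and argued for exact ones by counting dimensions. They left strict criteria for several filled bands as an open problem \cite{Mendl}. The obstacle is that many-body energies are sums of band energies, so the sides of the polygon cannot rotate independently. Studies of individual multiband models have found aperiodic critical times and drifting critical momenta \cite{Maslowski,Cao23}, but to our knowledge no general criterion has been given.

In this paper, we give such a criterion for any number of filled bands and any dimension. It is expressed through the entanglement spectrum of a single bipartition, and it contains the two-band condition and the polygon inequality as special cases. We compute the infimum of the Loschmidt amplitude over time and prove that exact zeros occur. The latter had rested on dimension counting even for one filled band. We then examine three benchmarks, all treated analytically. The longer proofs are in the Appendices.

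\section{Model and criterion}

We study insulators and superconductors with $N$ bands in $d$ dimensions, with initial and final Hamiltonians
\begin{equation}
H^{i,f}=\sum_{\kk}\mathbf c_{\kk}^\dagger H^{i,f}_{\kk}\mathbf c_{\kk}.
\end{equation}
The matrices $H^{i,f}_{\kk}$ are real analytic in $\kk$. For superconductors, $\mathbf c_{\kk}$ is a Nambu spinor and the sum covers half of the Brillouin zone. The initial state fills $n$ bands, $0<n<N$, separated by a gap from the others. Its orthonormal Bloch vectors form an $N\times n$ matrix $V$, and $P=VV^\dagger$. The Loschmidt amplitude of one sector and the rate function are
\begin{align}
\mathcal G_{\kk}(t)&=\det\big(V^\dagger e^{-iH^f_{\kk}t}V\big),\\
\lambda(t)&=-\int_{\rm BZ}\frac{d^dk}{(2\pi)^d}\ln|\mathcal G_{\kk}(t)|^2 .
\end{align}
For superconductors $|\mathcal G_{-\kk}|=|\mathcal G_{\kk}|$, and $\lambda$ carries an extra factor $1/2$. We call $\kk$ \emph{critical} if $\mathcal G_{\kk}(t)=0$ for some $t>0$. A DQPT means that a critical momentum exists.

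A \emph{cut} at $\kk$ is a projector $Q$ of rank $n$ that commutes with $H^f_{\kk}$. Without degeneracies it is a choice of $n$ post-quench bands. Its entanglement spectrum consists of the eigenvalues $p_1,\dots,p_n$ of $V^\dagger QV$, which are also those of $QPQ$ on the range of $Q$. The reduced state of the chosen bands has the time-independent spectrum of $\bigotimes_a\operatorname{diag}(p_a,1-p_a)$ \cite{Peschel}. We define the signed entanglement gap
\begin{equation}
\Delta_{\kk}=\max_Q\,\big(2\min_a p_a-1\big).
\label{eq:gap}
\end{equation}
For two bands, $\Delta_{\kk}=|\hat{\mathbf d}^i_{\kk}\cdot\hat{\mathbf d}^f_{\kk}|$. With more bands it can be negative.

To allow for symmetries, we write
\begin{equation}
H^f_{\kk}=e+\sum_{j=1}^m\omega_j\Lambda_j ,
\end{equation}
where $e$ is a scalar, in one of two ways. In the \emph{unpaired} form, $\Lambda_j=\Pi_j$ projects on the level $e+\omega_j$. In the \emph{paired} form, $\Lambda_j=\Pi_j-\Pi_{\bar j}$, where the two projectors have equal rank and belong to the levels $e\pm\omega_j$. In both forms the levels are distinct and exhaust the spectrum. We write $r_j$ for the rank of $\Pi_j$. The quench is \emph{regular} at $\kk$ if each level is uniformly occupied,
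\begin{equation}
\Pi_jP\Pi_j=\rho_j\Pi_j ,
\label{eq:regular}
\end{equation}
and, in the paired form, $\Pi_{\bar j}P\Pi_{\bar j}=(1-\rho_j)\Pi_{\bar j}$.

Equation~(\ref{eq:regular}) is automatic for nondegenerate levels. By Schur's lemma it also holds for irreducible multiplets, such as Kramers pairs, of a symmetry shared by the initial state. The paired condition then follows if a chiral operator anticommutes with both $H^f_{\kk}-e$ and $2P-1$.

We call the quench \emph{nonresonant} if a dense set of momenta is covered by connected open sets on which the following hold:
\begin{enumerate}
\item[(i)] the quench is regular, with analytic $e$, $\omega_j$, and $\Pi_j$;
\item[(ii)] the functions $\omega_j(\kk)$ are linearly independent over the reals;
\item[(iii)] no $\rho_j(\kk)$ is identically $1/2$.
\end{enumerate}
In the unpaired form $e$ can be chosen freely, so independence is a condition only on the differences $\omega_j-\omega_m$, $j<m$.

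Evaluating the sign of $\Delta_{\kk}$ requires no search over cuts. Suppose that the quench is regular and all $\rho_j\neq1/2$. Let $Q_*$ project on the levels that are more than half occupied,
\begin{equation}
2Q_*-1=\sum_j\sigma_j\Lambda_j,\qquad \sigma_j=\operatorname{sgn}(2\rho_j-1).
\label{eq:Qstar}
\end{equation}
The nonzero eigenvalues of $(1-Q)P(1-Q)$ are among the $1-p_a$. A cut with all $p_a\ge1/2$ therefore has occupation at least $1/2$ on its range and at most $1/2$ on its kernel. Since it commutes with every level projector, it equals $Q_*$. If $\Delta_{\kk}>0$ these inequalities are strict, and $\rho_j\ne1/2$ is automatic.

Our results are the following.

\medskip\noindent\textbf{Result 1.}
\emph{For any quench, if $\Delta_{\kk}>0$, the optimal cut gives}
\begin{equation}
|\mathcal G_{\kk}(t)|\ge\prod_{a=1}^n(2p_a-1)\quad\text{for all }t .
\label{eq:bound}
\end{equation}
\emph{If the quench is regular at $\kk$ and the numbers $\omega_j$ are rationally independent, then}
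\begin{equation}
\inf_{t\geq0}|\mathcal G_{\kk}(t)|=
\begin{cases}\prod_a(2p_a-1),&\Delta_{\kk}>0,\\ 0,&\Delta_{\kk}\le0.\end{cases}
\label{eq:floor}
\end{equation}

\medskip\noindent\textbf{Result 2.}
\emph{For a nonresonant quench, every $\kk$ with $\Delta_{\kk}<0$ is a limit of critical momenta with arbitrarily late critical times. If $d=1$ and such a momentum exists, then:}

\emph{(a) every open interval containing it carries at least $cT^2$ zeros $(k,t)$ with $0<t\le T$, for some $c>0$ and all large $T$;}

\emph{(b) $\lambda(t)$ is nonanalytic at some finite time, and at an unbounded set of times if all real zeros are isolated.}

\medskip\noindent\textbf{Result 3.}
\emph{(a) For any quench, if two cuts at $\kk$ both have $\min_ap_a\ge1/2$ but have different energies $\Tr QH^f_{\kk}$, then $\kk$ is critical.}

\emph{(b) Consider a nonresonant quench whose post-quench levels never touch. Call a momentum exceptional if two different cuts made of whole levels both have $\min_ap_a=1/2$ and have equal energies. If there is no DQPT and no exceptional momentum, then one fixed set of post-quench levels satisfies $\|P-Q\|\le1/\sqrt2$ throughout the Brillouin zone.}

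\medskip\noindent\textbf{Result 4.}
\emph{For any quench, at a momentum with $\Delta_{\kk}\le0$, and hence at every critical momentum, some subset of post-quench modes has entanglement entropy}
\begin{equation}
\mathcal S\ge\ln3-\tfrac23\ln2\approx0.637 .
\label{eq:entropy}
\end{equation}
\emph{The constant cannot be improved.}
\medskip

If $\Delta_{\kk}>0$ everywhere, Eq.~(\ref{eq:bound}) excludes zeros and $\lambda$ is analytic at all times. If $\Delta_{\kk}<0$ somewhere, a nonresonant quench has a DQPT. A two-band DQPT lies on the border between these cases. Its two cuts tie at $p=1/2$, and Result 3(a) returns the criterion of Ref.~\cite{Cao26}. For $n=1$, the condition $\Delta_{\kk}\le0$ is the polygon inequality of Ref.~\cite{Huang}.

We now derive Result 1. For a cut with all $p_a>0$, the occupied space is the graph of a matrix $K$ from the range of $Q$ to its kernel. We may then take
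\begin{equation}
V=\begin{pmatrix}1\\K\end{pmatrix}(1+K^\dagger K)^{-1/2},\qquad p_a=\frac1{1+s_a^2},
\label{eq:graph}
\end{equation}
where $s_a^2$ are the eigenvalues of $K^\dagger K$. The evolution operator has the block form $U_1\oplus U_2$, so
\begin{equation}
\mathcal G_{\kk}(t)=e^{-it\Tr QH^f_{\kk}}\,\frac{\det(1+X)}{\prod_a(1+s_a^2)},
\label{eq:factor}
\end{equation}
with $X=U_1^\dagger K^\dagger U_2K$. When $\Delta_{\kk}>0$, the optimal cut has all $s_a<1$. H\"older's inequality for Schatten norms gives $|\Tr X^l|\le\sum_as_a^{2l}$. Hence
\begin{equation}
\ln|\det(1+X)|\ge-\sum_{l\ge1}\frac{|\Tr X^l|}{l}\ge\sum_a\ln(1-s_a^2).
\end{equation}
Since $(1-s_a^2)/(1+s_a^2)=2p_a-1$, this proves Eq.~(\ref{eq:bound}).

For a regular quench, introduce the trigonometric polynomial
\begin{equation}
F(\theta)=\det\big(V^\dagger e^{i\sum_j\theta_j\Lambda_j}V\big)
\end{equation}
on the torus $\mathbb T^m$. Then $\mathcal G_{\kk}(t)^*=e^{inet}F(\omega t)$. Rational independence makes the orbit $\omega t$ dense, so $\inf_t|\mathcal G_{\kk}|=\min|F|$. If $\Delta_{\kk}>0$, the point $\theta=\pi\sigma/2$ gives $|F|=|\det V^\dagger(2Q_*-1)V|$, which saturates Eq.~(\ref{eq:bound}).

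It remains to show that $\Delta_{\kk}>0$ whenever $F$ has no zero. We use the winding numbers of $F$, which are known in the theory of amoebas as the order of a complement component \cite{FPT}. Consider the $j$th axis loop, on which $\theta_j=\phi$ runs from $0$ to $2\pi$ and the other angles vanish. In the unpaired form,
\begin{equation}
F=(1-\rho_j+\rho_je^{i\phi})^{r_j}.
\end{equation}
In the paired form, let $C$ be the compression of $P$ to the range of $\Pi_j+\Pi_{\bar j}$. On that space,
\begin{equation}
\begin{split}
F&=\det\big[1-C+Ce^{i\phi\Lambda_j}\big]\\
&=\det\big[\cos\tfrac\phi2+i\sin\tfrac\phi2\,(2C-1)\Lambda_j\big],
\end{split}
\end{equation}
where we used $\det e^{i\phi\Lambda_j/2}=1$. By regularity, $(2C-1)\Lambda_j$ equals $2\rho_j-1$ plus an anti-Hermitian matrix. Thus $F$ has $2r_j$ factors, each running from $1$ to $-1$ with imaginary part $(2\rho_j-1)\sin(\phi/2)$. In both forms, $F$ vanishes on the loop exactly when $\rho_j=1/2$. Otherwise its winding number is
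\begin{equation}
\nu_j=\begin{cases}r_j(1+\sigma_j)/2,&\text{unpaired},\\ r_j\sigma_j,&\text{paired}.\end{cases}
\label{eq:nu}
\end{equation}

Now assume that all $\rho_j\neq1/2$ and that the following property holds.

\smallskip\noindent
(H) The winding of $F$ along a loop that avoids its zeros depends only on the homotopy class of the loop in $\mathbb T^m$.
\smallskip

\noindent Both assumptions hold if $F$ has no zeros. They imply that $Q_*$ has rank $n$. In the paired form this follows from $n=\Tr P=\sum_jr_j$. In the unpaired form it follows from $F(\phi,\dots,\phi)=e^{in\phi}$, which gives $n=\sum_j\nu_j$.

By (H) and Eq.~(\ref{eq:nu}), any zero-free loop $\theta+\phi\sigma$ has winding $\sum_j\sigma_j\nu_j=n$. On the other hand,
\begin{align}
F(\theta+\phi\sigma)&=e^{in\phi}\,Y_\theta(e^{-2i\phi}),\label{eq:Y}\\
Y_\theta(x)&=\det\big\{V^\dagger e^{i\sum_j\theta_j\Lambda_j}[Q_*+x(1-Q_*)]V\big\}.\nonumber
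\end{align}
The argument principle then shows that the polynomial $Y_\theta$ has no zero in $|x|\le1$. If $F$ has no zeros, we may take $\theta=0$, where
\begin{equation}
Y_0(x)=\prod_a\,[p_a+(1-p_a)x].
\label{eq:Y0}
\end{equation}
It follows that every $p_a>1/2$, which completes the proof of Result 1.

\section{Benchmarks}

First, we take a three-leg ladder with one particle per rung, prepared in the state $(1,1,1)/\sqrt3$. The quench decouples the legs,
\begin{equation}
H^f_k=\operatorname{diag}(J\cos k+\mu,\;0,\;J\cos k-\mu),
\end{equation}
with $J,\mu>0$. This quench is nonresonant, and $\Delta_k=-1/3$ away from level crossings. Every bipartition of the legs has Schmidt weights $\{1/3,2/3\}$, so neither $p=1/2$ nor $\mathcal S=\ln2$ appears. Nevertheless,
\begin{equation}
\mathcal G_k(t)=\tfrac13\big(1+2e^{-iJt\cos k}\cos\mu t\big)
\end{equation}
vanishes whenever
\begin{equation}
Jt\cos k=\pi l,\qquad \cos\mu t=\tfrac12(-1)^{l+1},\qquad l\in\mathbb Z .
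\end{equation}
The critical momenta are dense. The critical times have density $2\mu/\pi$, and each carries $2Jt/\pi+O(1)$ momenta. There are therefore $2\mu JT^2/\pi^2+O(T)$ zeros up to time $T$. This example attains both the exponent in Result 2(a) and the constant in Eq.~(\ref{eq:entropy}).

The nonresonance condition cannot simply be dropped. With the same initial state and band energies in the fixed ratio $0:1:3$, one still has $\Delta_k=-1/3$. The amplitude is then $(1+z+z^3)/3$ with $|z|=1$, which never vanishes.

Our second benchmark is a half-filled Su--Schrieffer--Heeger ladder, with $N=4$ and $n=2$. In the basis $(A_1,A_2,B_1,B_2)$, let
\begin{equation}
H^i=\begin{pmatrix}0&W\\W^\dagger&0\end{pmatrix},\qquad
H^f_k=\begin{pmatrix}0&D_k\\D_k^\dagger&0\end{pmatrix},
\end{equation}
where
\begin{equation}
W=\begin{pmatrix}\cos\alpha&\sin\alpha\\-\sin\alpha&\cos\alpha\end{pmatrix},\quad
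D_k=\begin{pmatrix}1+ge^{ik}&0\\0&J\end{pmatrix}.
\end{equation}
We take $0<\alpha<\pi/2$, $0<g<1$, and $J>0$, so both Hamiltonians have winding number zero. The spectrum is paired, with linearly independent $\omega_1=|1+ge^{ik}|$ and $\omega_2=J$.

Set $\varphi_k=\arg(1+ge^{ik})$. The lower post-quench states are $(e^{i\varphi_k}A_1-B_1)/\sqrt2$ and $(A_2-B_2)/\sqrt2$. On them, $2P-1=-H^i$ has the matrix
\begin{equation}
M_k=\begin{pmatrix}\cos\alpha\cos\varphi_k&\frac12(e^{-i\varphi_k}-1)\sin\alpha\\[2pt]
\frac12(e^{i\varphi_k}-1)\sin\alpha&\cos\alpha\end{pmatrix}.
\end{equation}
The diagonal entries are positive. The quench is therefore nonresonant, and $Q_*$ consists of the two lower bands. Away from level crossings, $\Delta_k$ has the sign of
\begin{equation}
\det M_k=\tfrac12\big[(1+\cos^2\alpha)\cos\varphi_k-\sin^2\alpha\big].
\end{equation}
Since $\min_k\cos\varphi_k=\sqrt{1-g^2}$, the dynamical phase boundary is
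\begin{equation}
g_c=\frac{2\cos\alpha}{1+\cos^2\alpha}.
\end{equation}
For $g<g_c$, we have $|\mathcal G_k(t)|\ge\det M_k>0$, and $\lambda$ is analytic forever. For $g>g_c$, it is nonanalytic, and critical momenta fill the region $\det M_k<0$ densely.

This model also shows that the polygon inequality is insufficient for $n>1$. Take $\cos\alpha=1/3$ and $g<g_c=3/5$. The weights of the many-body eigenstates are the squared moduli of the $2\times2$ minors of $V$ in the post-quench basis. By Eq.~(\ref{eq:graph}), the largest is
\begin{equation}
p_1p_2=\tfrac14(1+\Tr M_k+\det M_k)\le\tfrac49 .
\end{equation}
The polygon can thus be closed at every momentum, yet no DQPT occurs.

Third, we turn to two-dimensional Chern insulators with $N$ isolated post-quench bands of Chern numbers $\mathcal C_1,\dots,\mathcal C_N$. If $\|P-Q\|\le1/\sqrt2$ throughout the zone, the straight line from $2P-1$ to $2Q-1$ is gapped, so the two states have the same Chern number. Let $\mathcal C^i$ be the total Chern number of the initial state. By Result 3(b), a nonresonant quench without exceptional momenta has a DQPT whenever
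\begin{equation}
\mathcal C^i\ne\sum_{j\in S}\mathcal C_j\quad\text{for every $S$ with }|S|=n .
\end{equation}
For $n=1$ this is the condition of Ref.~\cite{Huang}, now with exact zeros, and exceptional momenta cannot occur. For five bands with Chern numbers $(1,1,-4,1,1)$, a trivial initial state satisfies it at every filling. The interpolation preserves all symmetries common to $P$ and $Q$, so the same reasoning applies to symmetry-protected invariants.

\section{Conclusion}

We have shown that the entanglement spectrum in the post-quench eigenbasis governs DQPTs at any band number and filling. A cut whose spectrum lies above $1/2$ protects the Loschmidt amplitude by the exact margin $\prod_a(2p_a-1)$. If every cut has an eigenvalue below $1/2$, a nonresonant quench produces exact zeros. This answers the question of Ref.~\cite{Mendl} for nonresonant quenches, apart from the borderline case $\min_{\kk}\Delta_{\kk}=0$.

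Several familiar features turn out to be special to two bands. Critical momenta need not have a degenerate entanglement spectrum, and their entropy can be as low as $\ln3-\frac23\ln2$. They also fill open regions of the Brillouin zone densely, instead of forming points or curves.

Some questions remain open. We decide the borderline case only when Result 3(a) applies, and we give no bound on the first critical time. For $d\ge2$ we prove that Fisher zeros reach the real time axis, but we do not establish the resulting singularity of $\lambda$. Interacting systems, for which the determinant structure is lost, will require other methods.

\appendix

\section{Exact zeros for a negative entanglement gap}
\label{app:zeros}

We prove the density statement and part (a) of Result 2. A limit of cuts is a cut, so $\Delta_{\kk}$ is upper semicontinuous and the set $\{\Delta_{\kk}<0\}$ is open. It suffices to work in an arbitrary small ball $B$ inside this set on which (i)--(iii) hold. Here $m\ge2$, since a single pair of levels has $\Delta_{\kk}\ge0$.

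\emph{Choice of momentum.} For a direction $\mathbf v$, write $\omega'=\mathbf v\cdot\nabla_{\kk}\omega$. Call $(\kk_1,\mathbf v)$ generic if at $\kk_1$ all $\rho_j\ne1/2$, the $\omega_j$ are rationally independent, and
\begin{equation}
(a\cdot\omega)(b\cdot\omega')\ne(b\cdot\omega)(a\cdot\omega')
\label{eq:wronski}
\end{equation}
for all linearly independent $a,b\in\mathbb Z^m$. If equality held identically in $(\kk,\mathbf v)$, the ratio $a\cdot\omega/b\cdot\omega$ would be locally constant, contrary to (ii). Each of these countably many conditions thus excludes only the zero set of a nonzero analytic function, and almost every pair is generic.

Fix a generic pair. Let $L$ be the plane spanned by $\omega$ and $\omega'$, and let $Z\subset\mathbb T^m$ be the zero set of $F$ at $\kk_1$. This set is real algebraic in the variables $\cos\theta_j$ and $\sin\theta_j$. It therefore has a finite stratification by connected analytic submanifolds \cite{BCR}. Since $F(0)=1$, we have $\dim Z\le m-1$.

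\emph{Case I: $\dim Z=m-1$.} Suppose that $\omega$ were tangent to a stratum of dimension $m-1$ at all of its points. Then $F$ would vanish on a segment parallel to $\omega$, and by analyticity on a whole line. That line is dense, which contradicts $F(0)=1$. Hence $\omega$ is transverse to the stratum somewhere. Flowing a small transverse piece along $\omega$ sweeps out an open set. The dense orbit $\omega t$ enters this set at arbitrarily late times, and so it crosses $Z$. Thus $\kk_1$ itself is critical.

\emph{Case II: $\dim Z\le m-2$.} We proceed in three steps.

\emph{Step 1: there is a stratum $\Sigma$ of dimension $m-2$ such that $F$ has nonzero winding on small circles linking it.} Suppose not. A homotopy between two loops that avoid $Z$ can be perturbed to be transverse to all strata. It then misses the strata of dimension at most $m-3$, and crosses those of dimension $m-2$ at finitely many points. No crossing changes the winding, so property (H) holds.

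For almost every $\theta$, the loop $\theta+\phi\sigma$ avoids $Z$, because $Z+\mathbb R\sigma$ has measure zero. For these $\theta$, the polynomial $Y_\theta$ of Eq.~(\ref{eq:Y}) has no zero in the unit disk. Let $\theta\to0$ through such values. Since $Y_0(1)=1$, Hurwitz's theorem shows that $Y_0$ has no zero in $|x|<1$. Equation~(\ref{eq:Y0}) gives $p_a\ge1/2$ for the cut $Q_*$, contradicting $\Delta_{\kk_1}<0$.

\emph{Step 2: $L$ is transverse to $\Sigma$ at some point $\theta_*$.} We use Ax's theorem \cite{Ax}. It states that if $y_1,\dots,y_m$ are complex power series in one variable, and no nontrivial integer combination of them is constant, then the field $\mathbb C(y_1,\dots,y_m,e^{y_1},\dots,e^{y_m})$ has transcendence degree at least $m+1$ over $\mathbb C$.

Suppose that $L$ meets every tangent space of $\Sigma$ nontrivially. On an open subset of $\Sigma$ the intersection has constant dimension, and so it contains a nonvanishing analytic vector field. An integral curve $\theta(x)$ of this field lies both in $\Sigma$ and in a translate of $L$.

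The functions $\theta_j(x)$ are affine combinations of two functions, so they generate a field of transcendence degree at most $2$. The curve lies in an algebraic set of dimension $m-2$, so the $e^{i\theta_j(x)}$ generate a field of transcendence degree at most $m-2$. The total is at most $m$. Ax's theorem with $y_j=i\theta_j$ therefore yields a nonzero $a\in\mathbb Z^m$ for which $a\cdot\theta(x)$ is constant.

Since $a\cdot\omega\ne0$, the curve is a straight segment, with direction $w\in L$ orthogonal to $a$. By Eq.~(\ref{eq:wronski}), every integer vector orthogonal to $w$ is proportional to $a$. Kronecker's theorem then shows that the line through the segment is dense in a translate of a subtorus of dimension $m-1$. The function $F$ vanishes on this line and hence on its closure, contradicting $\dim Z\le m-2$.

\emph{Step 3: zeros at finite times.} By Steps 1 and 2,
\begin{equation}
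\Phi(s,u)=F(\theta_*+s\omega+u\omega')
\end{equation}
is nonzero on a small circle $s^2+u^2=R^2$ and has nonzero winding there. For $\kk$ near $\kk_1$ and bounded $s,u$, we have uniformly
\begin{equation}
\begin{split}
(t+s)\,\omega(\kk+u\mathbf v/t)={}&t\omega(\kk)+s\omega(\kk)\\&+u\omega'(\kk)+O(1/t).
\end{split}
\end{equation}
Consequently there are $\eta,t_0>0$ with the following property. Call $(\kk,t)$ \emph{good} if $|\kk-\kk_1|<\eta$, $t>t_0$, and $t\omega(\kk)$ is within $\eta$ of $\theta_*$ on the torus. For a good pair, $\mathcal G_{\kk+u\mathbf v/t}(t+s)^*$, with the phase due to $e$ removed, differs from $\Phi$ on the circle by less than the minimum of $|\Phi|$ there. It has the same nonzero winding, and so it vanishes inside the circle.

The orbit $t\omega(\kk_1)$ is dense, so $(\kk_1,t)$ is good for arbitrarily large $t$. This gives zeros at momenta within $R|\mathbf v|/t$ of $\kk_1$, and proves the density statement.

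\emph{Counting in one dimension.} Take $\mathbf v=1$. If Case I holds for every generic $k_1\in B$, there are uncountably many zeros. Infinitely many of them then lie below some finite time, and part (a) is immediate.

Otherwise fix $k_1$ in Case II. By density and compactness, there is an $\ell$ such that every orbit segment of duration $\ell$ along $\omega(k_1)$ passes within $\eta/3$ of $\theta_*$. For $k$ in a small interval $I$ around $k_1$, every such segment along $\omega(k)$ passes within $2\eta/3$. The orbit then stays within $\eta$ for a time bounded below.

For large $T$, the good pairs in $I\times[T/2,T-R]$ therefore have area at least $c'T$, with $c'>0$. Each lies in a rectangle of sides $4R/T$ and $2R$ centered on a zero. At least $c'T^2/(8R^2)$ zeros are needed to cover them, which proves part (a).

\section{Singularity of the rate function in one dimension}

Let $\mathcal G_{k_*}(t_*)=0$, and suppose that $\lambda$ is finite and analytic near $t_*$. We claim that one of two alternatives holds. Either the zero lies on a curve of real zeros $k(t)$ extending to both sides of $t_*$, or it is isolated and $\mathcal G$ has zero winding around it.

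Since $\lambda(t_*)$ is finite, $\mathcal G_k(t_*)$ has finitely many real zeros in $k$. Near each one, Weierstrass preparation writes $\mathcal G$ as a nonvanishing analytic function times $\prod_b[k-\kappa_b(t)]$, with complex roots $\kappa_b$. Placing the zero at $k=0$, we use
\begin{equation}
\int_{-\delta}^{\delta}\ln|k-\kappa|\,dk=\pi|\operatorname{Im}\kappa|+\operatorname{Re}\Psi(\kappa),
\end{equation}
where $\Psi(\kappa)=\sum_\pm(\delta\pm\kappa)\ln(\delta\pm\kappa)-2\delta$ is holomorphic near $\kappa=0$. The symmetric sum $\sum_b\Psi(\kappa_b(t))$ is holomorphic in $t$. Hence
\begin{equation}
\lambda(t)=\text{analytic}-\sum_b|\operatorname{Im}\kappa_b(t)| ,
\label{eq:sing}
\end{equation}
where the sum includes the roots belonging to all real zeros at time $t_*$.

The roots form Puiseux cycles in $\tau=t-t_*$. A root that is a real power series in $\tau$, up to its constant term, gives a curve of real zeros and contributes nothing to Eq.~(\ref{eq:sing}). For any other cycle, let $\gamma\tau^\beta$ be the first term that is not a real multiple of an integer power.

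If $\beta$ is an even integer, the entire cycle stays in one open half-plane for small $\tau\ne0$. Its contribution $\pm\operatorname{Im}\sum_b\kappa_b$ is then analytic.

If $\beta$ is not an even integer, the contribution is $a_\pm|\tau|^\beta+o(|\tau|^\beta)$ for $\pm\tau>0$, with $a_\pm\ge0$ and $a_++a_->0$. For odd $\beta$ this holds because $\gamma$ is not real. For fractional $\beta$ it holds because $\gamma$ and $\gamma e^{i\pi\beta}$ cannot both be real. Such contributions cannot cancel, so their sum has the same form with the smallest $\beta$. A nonnegative analytic function that is not identically zero vanishes to even order. Hence no cycle of this kind is present.

If no curve of real zeros passes through $(k_*,t_*)$, all of its cycles therefore have even $\beta$, and the zero is isolated. Shifting each cycle slightly into its own half-plane removes the zero without changing the winding on a surrounding circle. That winding must vanish, which proves the claim.

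We can now prove Result 2(b). The nonisolated real zeros with $t\ge0$ form a closed set. If it is nonempty, it has an earliest point, at a positive time because $\mathcal G_k(0)=1$. Neither alternative can hold there, so $\lambda$ is nonanalytic at that time.

If all zeros are isolated, they are countable, so Case II of Appendix~\ref{app:zeros} holds for some generic momentum. Step 3 then provides contours of nonzero winding at arbitrarily late times. Each encloses an isolated zero of nonzero winding, at which $\lambda$ is nonanalytic by the claim.

\section{Competing cuts and topology}

Suppose that $\kk$ is not critical and that a cut $Q$ has all $p_a\ge1/2$. In Eq.~(\ref{eq:factor}) we then have $\|X\|\le1$ and $\det(1+X)\ne0$. All eigenvalues of $1+X$ lie in the open right half-plane, so the sum of their principal arguments is continuous in $t$ and bounded by $n\pi/2$. The continuous phase of the amplitude is therefore
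\begin{equation}
\arg\mathcal G_{\kk}(t)=-t\Tr QH^f_{\kk}+O(1).
\end{equation}
Any two such cuts must have the same energy, which proves Result 3(a).

For part (b), the absence of a DQPT implies $\Delta_{\kk}\ge0$ everywhere, by Result 2. For each set $S$ of levels of total rank $n$, let $B_S$ be the closed set of momenta at which its projector has all $p_a\ge1/2$. By the argument following Eq.~(\ref{eq:Qstar}), these finitely many sets cover a dense set of momenta, and hence the whole zone.

Suppose that $B_S$ and $B_{S'}$ meet, with $S\ne S'$. At a common point, a unit vector in a level belonging to only one of the two sets has occupation both at least and at most $1/2$. Each set contains such a level, so both cuts have $\min_ap_a=1/2$. By part (a) their energies agree, and the momentum is exceptional.

The sets $B_S$ are therefore disjoint. Since the zone is connected, one of them is the whole zone. The standard identity $\|P-Q\|^2=1-\min_ap_a$, valid for projectors of equal rank, completes the proof.

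\section{Minimal entropy at a critical momentum}

Fix an eigenbasis of $H^f_{\kk}$, and let $S$ be the set of modes with occupation above $1/2$. A \emph{defect} is an empty mode in $S$ or a filled mode outside $S$. For a set $A$ of modes, let $o(A)$ be the probability that $A$ contains an odd number of defects.

The reduced state of $A$ commutes with its particle number. Its entropy is therefore at least the binary entropy of $o(A)$. The right side of Eq.~(\ref{eq:entropy}) is the binary entropy of $1/3$. If every $A$ violates Eq.~(\ref{eq:entropy}), then no $o(A)$ lies in $[1/3,2/3]$.

For a single mode, $o(\{j\})\le1/2$, and thus $o(\{j\})<1/3$. Since
\begin{equation}
o(A\cup\{j\})\le o(A)+o(\{j\}),
\end{equation}
induction gives $o(A)<1/3$ for all $A$. Let $P_A$ denote the principal submatrix of $P$ on $A$. Wick's theorem gives
\begin{equation}
0<1-2o(A)=\begin{cases}\det(2P_A-1),&A\subset S,\\ \det(1-2P_A),&A\subset S^c.\end{cases}
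\end{equation}
By Sylvester's criterion, $P_S>1/2$ and $1-P_{S^c}>1/2$. The ranks of $P$ and $1-P$ then require $|S|\le n$ and $|S^c|\le N-n$. Hence $S$ defines a cut with all $p_a>1/2$, and $\Delta_{\kk}>0$. This proves Eq.~(\ref{eq:entropy}), and the three-leg ladder shows that it is sharp.

\end{document}
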